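\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Constant Recourse for Submodular Maximization over Matroid
Intersections, with Tight Bounds for Non-Monotone Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a stream of elements, a nonnegative submodular objective, and
an algorithm that holds a feasible set at all times while making a
constant number of insertions and deletions per arrival. Under a
cardinality constraint, the best possible ratio was recently shown to be
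$1/4$. We prove that $1/4-\eps$ is achievable under any matroid, and even
under the intersection of any two matroids, which includes bipartite
matchings. This is optimal; the previous ratios were about $0.172$ and
$0.101$. For $p\ge2$ matroids we obtain $(p-1)/p^2-\eps$, and $1/p-\eps$
for monotone objectives. These are the ratios of the offline local search
of Lee, Sviridenko, and Vondr\'ak. The recourse depends only on $p$ and
$\eps$, and the number of queries is polynomial when these are fixed. The
main idea is to reserve a small random part of the solution, against
which every element receives a permanent score. Each arrival is then
charged to only one scale of the solution. When elements may also be
deleted, we achieve $1/4-\eps$ for a matroid of rank $k$ with recourse
$O(\eps^{-2}\log k)$. In both settings the ratio $1/4+\beta$ requires
recourse $k^{\Omega(\beta^2)}$.
\end{abstract}

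\section{Introduction}\label{sec:intro}
A selection that is in use while data keeps arriving should be both
valuable and stable. The value is often submodular, and it need not be
monotone, since redundant or conflicting items can make a selection
worse. The constraint is often more than a size limit. A summary may have
a quota for each topic, which is a matroid constraint. An assignment of
advertisements to slots must be a bipartite matching, which is the
intersection of two matroids.

Let $f:2^V\to\mathbb R_{\ge0}$ be submodular, and call a set feasible if
it is independent in each of $p$ given matroids. The elements of $V$
arrive one by one. After arrival $t$ the algorithm reports a feasible set
$S_t$ of arrived elements, and we compare $\E f(S_t)$ with the best value
$\OPT_t$ of such a set. The recourse is the largest value of
$|S_t\triangle S_{t-1}|$. We ask which ratios are possible when the
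recourse is independent of the ranks and of the length of the stream.

For a cardinality constraint, \citet{agg26} proved that the answer is
$1/4$. His algorithm leaves a small part of the budget free for recent
arrivals and recomputes the rest from time to time. In a matroid there is
no free budget of this kind, because a new element may be able to enter
only by displacing one particular valuable element. To our knowledge, the
best constant-recourse ratios for general matroids are still those of
streaming algorithms that make one exchange per arrival. Sample-Streaming
\citep{fkk18} achieves $1/(2p+1+2\sqrt{p(p+1)})$, which is about $0.172$
for one matroid and $0.101$ for two.

We show that $1/4$ is the optimal limiting ratio for one matroid and for
two. Theorem~\ref{thm:main} gives the ratio $(p-1)/p^2-\eps$ for every
$p\ge2$, and $1/p-\eps$ if $f$ is monotone. Thus the offline guarantees
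of \citet{lsv10} can be kept at every time with constant recourse. The
constant is large, namely $2^{O(p^4/\eps^3)}$. Theorem~\ref{thm:del}
allows deletions for a single matroid of rank $k$ and achieves $1/4-\eps$
with recourse $O(\eps^{-2}\log k)$. Theorem~\ref{thm:upper} shows that
$1/4+\beta$ requires recourse $k^{\Omega(\beta^2)}$, where the exponent
in \citet{agg26} is $e^{-\Theta(1/\beta)}$. Table~\ref{tab:summary}
collects the bounds.

The obstacle to constant recourse is that the value of a solution can be
spread over many scales, from a few heavy elements to many light ones.
Refreshing every scale periodically costs a logarithmic factor. We would
like to charge each arrival to its own scale only, but a submodular
function gives an element no fixed weight. Our algorithm
(Section~\ref{sec:main}) creates such weights. It grows $L$ disjoint sets
by an online exchange rule and places one of them, chosen at random,
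under the solution. The score of an element is its largest marginal value
with respect to these sets when it arrives. The score never changes, it
bounds the later marginal values of the element, and the total score of
any feasible set is $O_{p,L}(\OPT_t)$. The random set takes up only an
$O(p/L)$ share of the optimum's room.

We group the elements into randomly shifted classes of scores and solve
each class offline on top of the lighter ones. A class is solved again
only after a number of arrivals proportional to its size. Before that
happens, the old solution is withdrawn gradually, and afterwards the new
one is introduced gradually. Some class may well be in transition at
every time, so a union bound over the classes is useless. Instead we
charge each transition to the scores of its class. The scores are
independent of the random timing, so these losses add up to a small
fraction of $\OPT_t$.

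\begin{table}[t]
\centering
\caption{Ratios in expectation at each fixed time. The first four rows
have insertions only and constant recourse. Their previous ratios are
from \citet{fkk18} and, in the monotone row, \citet{ck15}. The last row
has recourse $O(\eps^{-2}\log k)$, and its previous ratio is from
\citet{dfl26}. The upper bound $1/4$ is due to \citet{agg26}; see also
Theorem~\ref{thm:upper}.}\label{tab:summary}
\medskip\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lccc@{}}
\toprule
Setting & Previous ratio & This paper & Upper bound\\
\midrule
One matroid & $0.172$ & $1/4-\eps$ & $1/4$\\
Two matroids & $0.101$ & $1/4-\eps$ & $1/4$\\
$p\ge2$ matroids & about $1/(4p+2)$ & $(p-1)/p^2-\eps$ & \\
$p\ge2$ matroids, monotone & $1/(4p)$ & $1/p-\eps$ & \\
\midrule
One matroid, with deletions & $1/4-\eps$, monotone only & $1/4-\eps$ & $1/4$\\
\bottomrule
\end{tabular}
\end{table}

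\section{Related work}\label{sec:related}

\paragraph{Consistent maximization.}
The model is due to \citet{dfl24}. For monotone objectives under a
cardinality constraint, the optimal ratio with constant recourse is $2/3$
with unlimited queries \citep{dfl25} and $2-\sqrt2$ with polynomially
many \citep{fu26}. We borrow from \citet{dfl25} the idea of replacing a
solution at a random time, and from \citet{agg26} the rule that old
elements leave before new ones enter. \citet{dfl26} allow deletions. For
monotone objectives and one matroid they achieve $1/4-\eps$ with recourse
$O(\eps^{-2}\log k)$.

\paragraph{Online algorithms with removals.}
Our scores are computed with the exchange rule of \citet{ck15} and
\citet{cgq15}, run with a large exchange factor. Those papers report the
resulting set, while we use it mainly to measure the elements.
\citet{alaluf20} grow several disjoint sets in a stream in order to
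handle non-monotone objectives. \citet{bfs19} study online algorithms
with preemption, and their directed-cut instance underlies both the upper
bound of \citet{agg26} and ours.

\paragraph{Offline algorithms and weight classes.}
\citet{lsv10} analyze local search for $p$ matroids, and they treat
non-monotone objectives with $p$ disjoint solutions. We use their main
inequality, but optimize the $p$ solutions jointly. Randomly shifted
weight classes are a familiar tool for linear objectives
\citep{gp13,st25}. \citet{fw26} adapt them to offline submodular
maximization and improve on \citet{lsv10} for large $p$. They point to
the absence of static weights as the main difficulty, and address it with
weights that exist only in the analysis. Our scores are known to the
algorithm.

\paragraph{Robustness to deletions.}
Sampling an element with probability inversely proportional to its
marginal value is due to \citet{ztg22}. \citet{dfl26} use it on a
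hierarchy of periodically recomputed levels. Section~\ref{sec:del} keeps
this framework. It replaces their exchange rule by sampling from a
maximum-weight basis, and adds the coin flips of Sample Greedy
\citep{fhk17}.

\section{Model and preliminaries}\label{sec:model}

\subsection{Model}
The function $f:2^V\to\mathbb R_{\ge0}$ is submodular, and we write
$f(A\mid B)=f(A\cup B)-f(B)$ and $f(e\mid B)=f(\{e\}\mid B)$. For a
weight function $w$, we write $w(A)=\sum_{u\in A}w(u)$. There are
matroids $M_1,\ldots,M_p$ on $V$, and a set is \emph{feasible} if it is
independent in all of them. Elements that are infeasible on their own are
ignored.

Let $X_t$ be the set of elements present after $t$ updates. In
Section~\ref{sec:main} every update is an insertion. In
Sections~\ref{sec:del} and~\ref{sec:upper} an update may also be a
deletion, and no element is inserted twice. The algorithm reports a
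feasible set $S_t\subseteq X_t$, with $S_0=\varnothing$, and $\OPT_t$ is
the largest value of a feasible subset of $X_t$. The input is fixed
before the random choices are made. A recourse bound must hold for every
$t$ and every outcome of these choices. At time $t$ our algorithms make
value and independence queries only on subsets of $X_t$.

\subsection{Preliminaries}
Given an order on a set $A$, the \emph{chain weight} $w(u)$ of $u\in A$
is its marginal value with respect to the elements before it.
Submodularity gives
\begin{equation}\label{eq:chain}
 f(A)=f(\varnothing)+w(A),\qquad
 f(A')\ge f(\varnothing)+w(A')\quad(A'\subseteq A).
\end{equation}
The \emph{greedy basis} of an ordered set in a matroid consists of the
elements that are not spanned by the elements before them. Adding or
deleting one element changes the greedy basis by at most that element and
one other. Deleting an element outside the basis changes nothing.

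\begin{lemma}[{\citealp[Lemma 2.2]{bfns14}}]\label{lem:sample}
If a random set $R$ contains each element with probability at most $x$,
not necessarily independently, then $\E f(O\cup R)\ge(1-x)f(O)$ for every
$O\subseteq V$.
\end{lemma}

\begin{lemma}[{\citealp[Lemma 3.1]{lsv10}}]\label{lem:lsv}
Let $p\ge2$ and $L\ge1$ be integers, and let $G$ be a submodular function
on the ground set of $p$ matroids. Suppose that $B$ is feasible and that
$G(B')\le G(B)$ for every feasible $B'$ with $|B'\setminus B|\le2L$ and
$|B\setminus B'|\le2pL$. Then every feasible $O$ satisfies
\[
 G(B\cup O)-G(B)\le(p-1+1/L)\bigl(G(B)-G(B\cap O)\bigr).
\]
\end{lemma}

Adding a constant to $G$ affects neither the hypothesis nor the
conclusion, so $G$ may take negative values. The next lemma is a weighted
relative of the exchange theorem of \citet{gm75}.

\begin{lemma}[Making room for one part]\label{lem:room}
Let $O$ and $U$ be independent in a matroid, let $U^1,\ldots,U^L$
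partition $U$, and let $\omega\ge0$ be weights on $O$. There are sets
$F^i\subseteq O$ such that every $(O\setminus F^i)\cup U^i$ is
independent and $\sum_i\omega(F^i)\le\omega(O)$.
\end{lemma}
\begin{proof}
Extend $U^i$ greedily by the elements of $O$ in order of decreasing
weight, and let $F^i$ be the elements left out. The nullity
$\nu(A)=|A|-\operatorname{rank}(A)$ is supermodular. For a prefix $O'$ of
the order we have $|F^i\cap O'|=\nu(O'\cup U^i)$ and $\nu(O')=0$. Since
the parts are disjoint,
$\sum_i\nu(O'\cup U^i)\le\nu(O'\cup U)\le|O'|$. Apply this to the
prefixes $\{u:\omega(u)>x\}$ and integrate over $x\ge0$.
\end{proof}

\section{Achievable result}\label{sec:main}

\begin{theorem}[Matroid intersections with constant recourse]
\label{thm:main}
For every $p\ge2$ and $0<\eps<1$, there is an algorithm for the
intersection of $p$ matroids that satisfies
\[
 \E f(S_t)\ge\Bigl(\frac{p-1}{p^2}-\eps\Bigr)\OPT_t
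\]
at every time $t$, for every nonnegative submodular $f$ and every arrival
order. Its recourse is $2^{O(p^4/\eps^3)}$. It uses neither the ranks nor
the length of the stream, and for fixed $p$ and $\eps$ it makes
polynomially many queries per arrival. For monotone $f$, a variant with
the same bounds achieves $1/p-\eps$.
\end{theorem}

A single matroid is the case $p=2$ with $M_1=M_2$.

\subsection{The algorithm}\label{sec:alg}
Set
\[
 L=\lceil4/\eps\rceil,\qquad D=18p^4L(L+1)^2,\qquad Q=2^D,\qquad
 C=16pQ^2 .
\]
In the general case let $q=p$ and $\alpha=(p-1)/p^2$. In the monotone
variant let $q=1$ and $\alpha=1/p$. The algorithm draws, uniformly and
independently, a \emph{shift} $\delta\in\{0,\ldots,D-1\}$, a
\emph{color} $i^*\in\{1,\ldots,L\}$, and a \emph{branch}
$h^*\in\{1,\ldots,q\}$. Its only other random choices are the initial
values of the counters defined below.

\paragraph{Scores.}
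The algorithm maintains disjoint sets $\Theta^1,\ldots,\Theta^L$, which
only grow, and a feasible subset $U$ of their union
$\Theta^{\mathrm{all}}$. All are initially empty. An arriving element $e$
receives the permanent \emph{score}
\[
 \sigma(e)=\max_i f(e\mid\Theta^i).
\]
If $\sigma(e)\le0$, nothing else happens. Otherwise, for each matroid in
which $U\cup\{e\}$ contains a circuit, take an element of least score in
that circuit other than $e$. Let $J$ be the set of these at most $p$
elements. If $\sigma(e)\ge(L+1)\sigma(J)$, then $e$ is \emph{accepted}:
it joins a set $\Theta^i$ that attains the maximum, and $U$ becomes
$(U\setminus J)\cup\{e\}$. This process is deterministic. We write
$\Theta=\Theta^{i^*}$.

\paragraph{Classes and levels.}
For $j\in\mathbb Z$ let $\tau_j=2^{\delta+jD}$, so that
$\tau_{j+1}=Q\tau_j$. \emph{Class} $j$ is the set $V_j$ of arrived
elements with $\tau_j\le\sigma(e)<\tau_{j+1}$. A class with a larger
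index is \emph{heavier}. Scan $V_j$ in arrival order, keep each element
that preserves feasibility, and let $n_j$ be the number kept. Every
element of $V_j$ is spanned by the kept set in some matroid, so
\begin{equation}\label{eq:size}
 \text{every feasible subset of $V_j$ has at most $pn_j$ elements.}
\end{equation}
Let $N_j=\sum_{j'\ge j}n_{j'}$. The \emph{level} of a nonempty class is
$\ell_j=\lfloor\log_2N_j\rfloor$. Levels never decrease over time, and a
heavier class never has a larger level than a lighter one.

Each level $\ell\ge0$ has a period $\pi_\ell$ and a counter $c_\ell$. For
$\ell<D+2$, the period is $1$ and the counter starts at $0$. For
$\ell\ge D+2$, the period is $2^{\ell-D}$ and the counter starts at an
independent uniform value in $\{\pi_\ell/4,\ldots,3\pi_\ell/4-1\}$. An
arrival in class $j$ increments the counter of level $\ell_j$ only. When
$c_\ell$ reaches a multiple of $\pi_\ell$, all nonempty classes of level
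at most $\ell$ are built anew, from the lightest to the heaviest.

\paragraph{Building a class.}
Building class $j$ produces disjoint \emph{blocks}
$B_j^1,\ldots,B_j^q\subseteq V_j\setminus\Theta$. A class that has never
been built has empty blocks. Using the sets as they are at the time of
the build, put
\[
 Z_j=\Theta\cap U\cap V_j,\qquad
 T_j^h=\Theta\cup\bigcup_{j'<j}B_{j'}^h,\qquad
 g_j^h(B)=f(B\mid T_j^h).
\]
The blocks are the output of Algorithm~\ref{alg:ls} with threshold
$\tau_j$ and functions $g_j^1,\ldots,g_j^q$, on the ground set
$V_j\setminus\Theta$ with the contracted matroids
$M_1/Z_j,\ldots,M_p/Z_j$. The symbols $Z_j$, $T_j^h$, and $g_j^h$ always
refer to the latest build of class $j$.

The \emph{reference set} of branch $h$ is
$R^h=\Theta\cup\bigcup_jB_j^h$. We order it by time. An element of
$\Theta$ is placed at its arrival, and a block at its latest build.
Blocks built at the same time follow the element that arrived at that
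time, with lighter blocks first. Within a block we use arrival order. Let
$w^h$ be the chain weights of $f$ in this order. A build ends by listing
the \emph{items} of class $j$, which are the elements of
$B_j^{h^*}\cup Z_j$ with positive weight $w^{h^*}$. They form a feasible
set.

\paragraph{The reported set.}
Let $d_\ell$ be the distance from $c_\ell$ to the nearest multiple of
$\pi_\ell$, and define the \emph{cap} $\kappa_\ell=C(1+d_\ell)$. Scan all
items, heavier classes first and in arrival order within a class. An item
of class $j$ is \emph{visible} if fewer than
$\min_{\ell\ge\ell_j}\kappa_\ell$ visible items precede it, and
\emph{hidden} otherwise. The algorithm reports each visible item that, in
every matroid, is not spanned by the visible items before it.
Algorithm~\ref{alg:main} gives the order of the steps.

By \eqref{eq:size}, the classes of level at most $\ell$ together have
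fewer than $p2^{\ell+1}$ items. The initial value of $\kappa_\ell$ is at
least $p2^{\ell+1}$. Hence a counter that has never been incremented
hides nothing, and it can be drawn when it is first needed.

\begin{algorithm}[t]
\caption{Processing the arrival of $e$}\label{alg:main}
\begin{algorithmic}[1]
\State compute $\sigma(e)$; if $\sigma(e)\le0$, report the previous set
and stop
\State if $e$ is accepted, update $\Theta^1,\ldots,\Theta^L$ and $U$
\State add $e$ to its class $j$ and update the levels; every class whose
level has risen discards the items that were hidden at the previous
time\label{line:discard}
\State $\ell\gets\ell_j$; $c_\ell\gets c_\ell+1$\label{line:count}
\If{$\pi_\ell$ divides $c_\ell$}
 \State erase the blocks and items of all classes of level at most
 $\ell$\label{line:erase}
 \State build these classes, from the lightest to the
 heaviest\label{line:build}
\EndIf
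\State determine the visible items and report $S_t$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Joint local search with threshold $\zeta$ for functions
$g^1,\ldots,g^q$}\label{alg:ls}
\begin{algorithmic}[1]
\State $B^1,\ldots,B^q\gets\varnothing$
\State a \emph{move} chooses $h$ and a feasible $B'$ with
$|B'\setminus B^h|\le2L$ and $|B^h\setminus B'|\le2pL$, replaces $B^h$
by $B'$, and removes the elements of $B'$ from the other sets
\While{some move increases $\sum_hg^h(B^h)$ by more than $\zeta$}
 \State apply the first such move in a fixed order
\EndWhile
\State \Return $B^1,\ldots,B^q$
\end{algorithmic}
\end{algorithm}

We record three facts about this construction.
\begin{enumerate}
\item[(F1)] The classes, the levels, and the times at which each counter
is incremented depend only on the input and $\delta$. The build times
depend also on the initial counters, but not on $i^*$ or $h^*$.
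\item[(F2)] Whenever a class is built, all heavier nonempty classes are
built right after it. Hence the elements of $R^h$ that precede $B_j^h$
are exactly $T_j^h$, so $w^h(B_j^h)=g_j^h(B_j^h)$. For the same reason,
the weights of $B_j^h\cup Z_j$ do not change until class $j$ is built
again.
\item[(F3)] The elements of $\Theta$ that arrived before an element $u$
lie in $R^h$, and they precede $u$ if $u\in R^h$. Hence
$w^h(u)\le\sigma(u)$ for $u\in R^h$, and $f(u\mid R^h)\le\sigma(u)$ for
every other arrived $u$. Likewise $g_j^h(\{u\})<\tau_{j+1}$ on the ground
set of a build.
\end{enumerate}

\subsection{The value of the reference sets}\label{sec:value}
Fix a time $t$ and write $\OPT=\OPT_t$. Most losses in the analysis are
multiples of
\[
 \Lambda=\sum_j\tau_jn_j .
\]
Since the thresholds grow geometrically,
\begin{equation}\label{eq:geom}
 \sum_{j\in\mathbb Z}\tau_jN_j
 =\sum_{j'}n_{j'}\sum_{j\le j'}\tau_j\le2\Lambda .
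\end{equation}
In $\Lambda$ each class is counted at its lowest score. The random shift
makes this quantity small.

\begin{lemma}[Total score]\label{lem:score}
We have $\sigma(\Theta^{\mathrm{all}}\setminus U)\le\OPT$ and
$\E\Lambda\le2p^2(L+1)^2\OPT/D$.
\end{lemma}
\begin{proof}
The scores in $\Theta^i$ are the chain weights of $\Theta^i$ in arrival
order, and $U\cap\Theta^i$ is feasible. So \eqref{eq:chain} gives
$\sigma(U\cap\Theta^i)\le\OPT$, and $\sigma(U)\le L\OPT$. An accepted
element removes from $U$ at most a $1/(L+1)$ fraction of its own score.
Thus
$\sigma(\Theta^{\mathrm{all}}\setminus U)\le
\sigma(\Theta^{\mathrm{all}})/(L+1)$, which gives
\[
 \sigma(\Theta^{\mathrm{all}}\setminus U)\le\sigma(U)/L\le\OPT,\qquad
 \sigma(\Theta^{\mathrm{all}})\le(L+1)\OPT .
\]

For an integer $c$, let $m_c$ be the largest size of a feasible set of
arrived elements with scores at least $2^c$. Let $H_c$ be the set of
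accepted elements with score at least $2^c/(p(L+1))$. Consider $e$ with
$\sigma(e)\ge2^c$. If $e$ was accepted, it lies in $H_c$. Otherwise some
element of its set $J$ had score above $\sigma(e)/(p(L+1))$. That element
had the least score in a circuit, so $H_c$ spans $e$ in the corresponding
matroid. Hence $m_c\le p|H_c|$, and
\[
 \sum_c2^cm_c\le p\cdot2p(L+1)\,\sigma(\Theta^{\mathrm{all}})
 \le2p^2(L+1)^2\OPT .
\]
Finally, $n_j\le m_{\delta+jD}$. The numbers $m_c$ are deterministic, and
each $c$ is congruent to $\delta$ modulo $D$ with probability $1/D$.
\end{proof}

An element of $V_j$ is \emph{pending} if class $j$ has not been built
since it arrived. Let $P$ be the set of pending elements.

\begin{lemma}[Pending elements]\label{lem:pending}
On every execution, $\sigma(P)\le4\Lambda$.
\end{lemma}
\begin{proof}
Suppose that $\pi_\ell$ pending elements of class $j$ incremented
$c_\ell$. Then $c_\ell$ reached a multiple of $\pi_\ell$ at some time
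from the first to the last of these arrivals. Class $j$ had level $\ell$
throughout that interval, so it was built, and the first element is not
pending. This is a contradiction. Class $j$ therefore has at most
$\sum_{\ell\le\ell_j}(\pi_\ell-1)\le2N_j/Q$ pending elements, each of
score less than $Q\tau_j$. Now apply \eqref{eq:geom}.
\end{proof}

The next lemma is the only property of the offline routine that we use.
Write $\gamma=p-1+1/L$.

\begin{lemma}[Joint local search]\label{lem:ls}
Let $1\le q\le p$ and $\zeta>0$, and suppose that feasible sets have at
most $m$ elements. Let $g^1,\ldots,g^q$ be submodular, with
$g^h(\varnothing)=0$ and $g^h(\{u\})\le Q\zeta$ for all $u$.
Algorithm~\ref{alg:ls} makes at most $qQm$ moves and returns disjoint
feasible sets such that every feasible $O$ satisfies
\[
 \sum_hg^h(O\mid B^h)\le\gamma\sum_hg^h(B^h)+q(p+1)m\zeta .
\]
\end{lemma}
Appendix~\ref{app:ls} contains the proof. We now bound the positive part
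of the chain weights,
\[
 W^h=f(\varnothing)+\sum_{u\in R^h}\max\{w^h(u),0\}.
\]
By \eqref{eq:chain} and (F2), $W^h$ is at least $f(R^h)$ and at least
$\sum_jg_j^h(B_j^h)$.

\begin{lemma}[Value of the reference sets]\label{lem:value}
$\E W^{h^*}\ge(\alpha-2/L)\OPT-3p\,\E\Lambda$.
\end{lemma}
\begin{proof}
Condition on $\delta$ and the initial counters. By (F1), this fixes
$\Lambda$, the set $P$, and the build times. Let $O$ be an optimal set,
and let $\omega$ be its chain weights in some order. Removing an element
from $O$ does not increase its value, so
$\omega(u)\ge f(u\mid O\setminus\{u\})\ge0$. Also $\omega(O)\le\OPT$.

We first make room for $\Theta$. For a class $j$ that has been built, let
$O_j=(O\cap V_j)\setminus P$, and let $U_j$ be the set $U\cap V_j$ at its
latest build. In each matroid, apply Lemma~\ref{lem:room} to $O_j$ and to
the partition of $U_j$ by color. Let $F^i$ be the union, over classes and
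matroids, of the sets obtained for color $i$. These sets do not depend on
$i^*$, so
\begin{equation}\label{eq:room}
 \E\,\omega(F^{i^*})\le(p/L)\OPT .
\end{equation}
The part of $U_j$ with color $i^*$ is $Z_j$. Hence
$O_j'=O_j\setminus(F^{i^*}\cup\Theta)$ is feasible in the contracted
matroids used at the latest build of class $j$.

Fix $i^*$ and a branch $h$, and write $F=F^{i^*}$. Add the elements of
$F$ to $R^h\cup(O\setminus F)$ in the order that defines $\omega$. Each
gains at most its weight $\omega$, so
$f(R^h\cup O)\le f(R^h\cup(O\setminus F))+\omega(F)$. An element of
$O\setminus(F\cup R^h)$ has nonpositive score, is pending, or lies in
some $O_j'$. By submodularity and (F3),
\[
 f(R^h\cup O)\le f(R^h)+\omega(F)+\sigma(P)+\sum_jf(O_j'\mid R^h).
\]
The set $R^h$ contains $T_j^h\cup B_j^h$. Its other elements lie in
$\Theta$ or in heavier classes, so they are outside $O_j'$. Therefore
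$f(O_j'\mid R^h)\le g_j^h(O_j'\mid B_j^h)$.

Average over $h$ and apply Lemma~\ref{lem:ls} to each class, with
$\zeta=\tau_j$ and $m=pn_j$. Its hypotheses hold by \eqref{eq:size} and
(F3). The error terms sum to at most $p(p+1)\Lambda\le2p^2\Lambda$.
Averaging also over $i^*$, and using \eqref{eq:room} and
Lemma~\ref{lem:pending}, we get
\begin{equation}\label{eq:upper-union}
 \E f(R^{h^*}\cup O)\le(1+\gamma)\,\E W^{h^*}+(p/L)\OPT+(4+2p^2)\Lambda .
\end{equation}

It remains to bound the left side from below. In the monotone variant it
is at least $\OPT$. In the general case, fix $i^*$. The sets
$\bigcup_jB_j^h$ are disjoint for different $h$, so
Lemma~\ref{lem:sample} gives the lower bound $(1-1/p)f(O\cup\Theta)$. The
sets $\Theta^i$ are also disjoint, so the same lemma gives
$\E f(O\cup\Theta)\ge(1-1/L)\OPT$. In both cases the left side of
\eqref{eq:upper-union} is at least $(p\alpha-1/L)\OPT$. Dividing by
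$1+\gamma=p+1/L$ gives
\[
 \E W^{h^*}\ge
 \Bigl(\alpha-\frac1{p^2L}-\frac{p+1}{pL}\Bigr)\OPT
 -\frac{4+2p^2}{p}\Lambda
 \ge\Bigl(\alpha-\frac2L\Bigr)\OPT-3p\Lambda .
\]
Now remove the conditioning.
\end{proof}

\subsection{Feasibility, recourse, and loss}\label{sec:recourse}

\begin{lemma}[Feasibility and recourse]\label{lem:recourse}
On every execution, $S_t$ is feasible and
$|S_t\triangle S_{t-1}|\le6C(p+1)$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of visible items. The reported set is the intersection
of the greedy bases of $Y$ in the $p$ matroids, so it is feasible. The
scanning order is fixed, so adding one element to $Y$ or deleting one
changes this intersection by at most $p+1$ elements. It suffices to show
that an arrival changes $Y$ by at most $6C$ elements.

Let $K_\ell$ be the set of items in classes of level at most $\ell$. Each
$K_\ell$ is a prefix of the scanning order. Hence $Y$ is the greedy basis
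of the items in the laminar matroid given by the constraints
$|Y\cap K_\ell|\le\kappa_\ell$. We follow $Y$ through
Algorithm~\ref{alg:main}.

Line~\ref{line:discard} does not change $Y$. A class with an unchanged
level keeps its bound $\min_{\ell\ge\ell_j}\kappa_\ell$. For a class
whose level rises the bound can only grow, and its remaining items were
all visible. By induction along the scan, the same items are visible.

Line~\ref{line:count} changes one cap by at most $C$. Lowering
$\kappa_\ell$ by one changes $Y$ by at most two elements. Indeed, the old
and new scans can first differ only at an item of $K_\ell$ that the old
scan takes as its $\kappa_\ell$-th item. Neither scan takes another item
of $K_\ell$. Beyond $K_\ell$ they use the same bounds, and they agree
until the new scan takes an item that the old one does not. From then on
their counts are equal and they agree again. So this line causes at most
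$2C$ changes.

If lines~\ref{line:erase} and~\ref{line:build} are executed, then
$\kappa_\ell=C$. Erase the hidden items of $K_\ell$ first, which changes
nothing. Then erase the at most $C$ visible ones, which causes at most
$2C$ changes. The same argument, run backwards from the new list, shows
that adding the new items causes at most $2C$ changes.
\end{proof}

\begin{lemma}[Loss in the reported set]\label{lem:loss}
$\E f(S_t)\ge\E W^{h^*}-\OPT/L-7p^2\,\E\Lambda$.
\end{lemma}
\begin{proof}
Write $w=w^{h^*}$. Since $S_t\subseteq R^{h^*}$, \eqref{eq:chain} gives
$f(S_t)\ge f(\varnothing)+w(S_t)$. So $W^{h^*}-f(S_t)$ is at most the
total weight of the elements of $R^{h^*}\setminus S_t$ with positive
weight. By (F3), each such weight is at most the score of the element. We
consider three kinds of elements.

\emph{Elements not listed as items at the latest build of their class.}
By (F2), such an element lies in $\Theta$, and it is pending or has been
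removed from $U$. By Lemmas~\ref{lem:score} and~\ref{lem:pending} and the
uniform choice of $i^*$, the expected loss is at most
$4\E\Lambda+\OPT/L$.

\emph{Hidden and discarded items.} Condition on $\delta$. Consider a
fixed time at which a class has level $\ell$, and put $x=p2^{\ell+1}$.
The class can have a hidden item only if $\kappa_{\ell'}<x$ for some
$\ell'\ge\ell$. For $\ell'<D+2$ this is impossible, since then $x\le C$.
For $\ell'\ge D+2$ it holds for at most $2x/C$ residues of $c_{\ell'}$
modulo $\pi_{\ell'}$. By (F1), each residue has probability at most
$2/\pi_{\ell'}$. So the class has a hidden item with probability at most
\[
 \sum_{\ell'\ge\ell}\frac{4x}{C\,2^{\ell'-D}}=\frac{16pQ}{C}=\frac1Q ,
\]
and the expected number of its hidden items is at most $p2^{\ell+1}/Q$.
Class $j$ discards items only when its level rises. This happens at times
fixed by $\delta$, and at most once per level. The expected number of its
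items that are hidden at time $t$ or were discarded earlier is therefore
at most $\sum_{\ell\le\ell_j}p2^{\ell+1}/Q\le4pN_j/Q$. Each has weight
less than $Q\tau_j$. By \eqref{eq:geom}, the expected loss is at most
$8p\,\E\Lambda$.

\emph{Visible items that are not reported.} Fix a matroid. The visible
items of class $j$ are independent, and at most $pN_{j+1}$ heavier items
precede them. So at most $pN_{j+1}$ of them are missing from the greedy
basis. Over all matroids and classes, the loss is at most
$p^2\sum_j\tau_{j+1}N_{j+1}\le2p^2\Lambda$.

The lemma follows because $4+8p+2p^2\le7p^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Lemma~\ref{lem:recourse} gives feasibility and recourse at most
$96p(p+1)Q^2=2^{O(p^4/\eps^3)}$. An arrival at time $t$ causes at most
$t$ builds. By Lemma~\ref{lem:ls}, each build makes at most $qQt$ moves,
and each move is found among $q(t+1)^{O(pL)}$ candidates. This bounds the
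number of queries.

Lemmas~\ref{lem:value} and~\ref{lem:loss} give
\[
 \E f(S_t)\ge(\alpha-3/L)\OPT_t-9p^2\,\E\Lambda .
\]
By Lemma~\ref{lem:score} and the choice of $D$, we have
$9p^2\,\E\Lambda\le\OPT_t/L$. Since $4/L\le\eps$, the ratio is at least
$\alpha-\eps$.
\end{proof}

\section{Achievable result with deletions}\label{sec:del}
A deletion can invalidate many scores at once, so this section uses a
different algorithm. It refreshes all scales periodically.

\begin{theorem}[One matroid with deletions]\label{thm:del}
Let $0<\eps<1$ and $k\ge2$. For a matroid of rank at most $k$, under
insertions and deletions, there is an algorithm with recourse
$O(\eps^{-2}\log k)$ and polynomially many queries per update that
satisfies $\E f(S_t)\ge(1/4-\eps)\OPT_t$ at every time, for every
nonnegative submodular $f$.
\end{theorem}

\subsection{The algorithm}
A \emph{state} consists of a time $s$, a set $R$ of chosen elements, a
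set $\bar R$ of rejected elements, and keys $y(u)$. The elements of
$X_s\setminus(R\cup\bar R)$ are \emph{open}. The \emph{basis} $\cB$ of
the state is the greedy basis of the elements of $X_s\setminus\bar R$
with positive keys. They are scanned by decreasing key, with ties broken
by insertion order. There are two operations.
\begin{itemize}
\item A \emph{refresh} moves the state to the current time and gives each
new element the key $+\infty$.
\item A \emph{draw} selects an open element $u\in\cB$ with probability
proportional to $1/y(u)$. A fair coin then puts $u$ into $R$ or
$\bar R$, and its key never changes again.
\end{itemize}
After each operation, every open element $u$ updates its key to
$\min\{y(u),f(u\mid R\cap X_s)\}$.

Let $m=\lceil\log_2k\rceil$, $b=\lceil\log_2(1/\eps)\rceil$, and
$\pi_\ell=\max\{1,2^{\ell-b}\}$ for $0\le\ell\le m$. A \emph{run} of
level $\ell$ copies the stored state of level $\ell+1$, or takes the
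empty state if $\ell=m$. It refreshes the copy, draws with fresh
randomness as long as $\cB$ has at least $2^\ell$ open elements, and
stores the result. Choose $z$ uniformly from $\{0,\ldots,\pi_m-1\}$. At
time $0$ all levels are run. At time $t\ge1$ the levels with
$\pi_\ell\mid t+z$ are run, in decreasing order. The \emph{target} $I_t$
is the basis stored at level $0$. It has no open element, so
$I_t\subseteq R\cap X_t$.

To obtain $S_t$, first remove the deleted element from $S_{t-1}$ if it is
there. Then make up to $C'=\lceil48\cdot2^b(m+1)/\eps\rceil$ changes
toward $I_t$, all removals before any insertion. The result is a subset
of $S_{t-1}\cap X_t$ or of $I_t$, so it is feasible. The recourse is at
most $C'+1=O(\eps^{-2}\log k)$.

The periods are nested. So, given $z$, the target $I_t$ comes from a
single sequence of operations, in which the levels $m,\ldots,0$ are run
at fixed times $s_m\le\cdots\le s_0=t$ with $t-s_\ell<\eps2^\ell$.

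\subsection{The value and the movement of the target}

\begin{lemma}[Stability of the basis]\label{lem:stable}
Consider a state of this sequence with time $s$ and basis $\cB$. There is
a set $F\subseteq\cB$ with $|F|\le t-s$, determined by this state and the
updates, with the following property. Every $u\in\cB\setminus F$ that is
already chosen, or is chosen by the next draw, lies in $I_t$. Moreover,
$|I_t|\le|\cB|+t-s$.
\end{lemma}
\begin{proof}
Let $N$ be the set inserted during $(s,t]$. Let $F$ consist of the
elements of $\cB$ that are deleted during $(s,t]$, and of those spanned
by $N$ together with the elements of $\cB$ before them. There are at most
$|N|$ of the second kind, since $\cB$ is independent. Hence
$|F|\le t-s$.

The key of $u$ stays fixed, and keys never increase. So an element
scanned before $u$ in the final state lies in $N$ or was scanned before
$u$ in the given state. In the latter case it is spanned by the elements
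of $\cB$ before $u$. As $u\notin F$, it is not spanned by its
predecessors in the final state, and $u\in I_t$. Similarly, $I_t$ lies in
the span of $\cB\cup N$.
\end{proof}

\begin{lemma}[Value of the target]\label{lem:target}
For every $z$, we have $\E[f(I_t)\mid z]\ge(1-\eps)\OPT_t/4$.
\end{lemma}
\begin{proof}
Fix $z$, and let $R$, $\bar R$, and $y$ refer to the final state. In a
draw of level $\ell$, all open elements of $\cB$ contribute the same
amount to the expected increase of $y(R)$. There are at least $2^\ell$ of
them, and fewer than $\eps2^\ell$ lie in the set $F$ of
Lemma~\ref{lem:stable}. Summing over the draws gives
$\E\,y(I_t)\ge(1-\eps)\E\,y(R)$.

For $u\in R$, let $R_u$ be the set chosen before $u$. The key of $u$ is a
minimum of marginal values with respect to subsets of $R_u$. The last of
these subsets contains $R_u\cap I_t$, because no element is inserted
twice. Hence $f(u\mid R_u)\le y(u)\le f(u\mid R_u\cap I_t)$, and so
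\[
 f(R)\le f(\varnothing)+y(R),\qquad f(I_t)\ge f(\varnothing)+y(I_t).
\]

Let $O$ be optimal at time $t$. Every $u\in O\setminus R$ has
$f(u\mid R)\le y(u)$. The coins are fair, so
$\E\,y(O\cap\bar R)=\E\,y(O\cap R)$. Therefore
\[
 \E f(O\mid R)\le\E\sum_{u\in O\setminus\bar R}\max\{y(u),0\}
 \le\E\,y(I_t),
\]
where the last step holds because $I_t$ has the largest total key among
independent subsets of $X_t\setminus\bar R$. Each element is drawn at
most once, so it lies in $R$ with probability at most $1/2$.
Lemma~\ref{lem:sample} now gives
\[
 \tfrac12\OPT_t\le\E f(O\cup R)\le f(\varnothing)+\E\,y(R)+\E\,y(I_t)
 \le\frac2{1-\eps}\,\E f(I_t).\qedhere
\]
\end{proof}

\begin{lemma}[Movement of the target]\label{lem:move}
If $\ell$ is the highest level run at time $t\ge1$, then
$|I_t\triangle I_{t-1}|\le16\cdot2^\ell$.
\end{lemma}
\begin{proof}
For $\ell=m$, both sets have at most $k\le2^m$ elements. Otherwise both
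targets descend from the stored state of level $\ell+1$. Let $\cB$ be its
basis, $H$ the set of chosen elements of $\cB$, and $r$ the number of
updates from its time to $t$. Then $|\cB\setminus H|<2^{\ell+1}$ and
$r<2^{\ell+1}$. By Lemma~\ref{lem:stable}, each of the two targets $I$
satisfies $|H\setminus I|\le r$ and $|I|\le|\cB|+r$. Hence
$|I\triangle H|\le|\cB\setminus H|+3r\le8\cdot2^\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:del}}
\begin{proof}
A run makes at most $|X_t|$ draws, so the number of queries is
polynomial. Fix $t$ and put $\rho=\eps/(m+1)$. Call $z$ good if
$1+((t+z)\bmod\pi_\ell)>\rho\pi_\ell$ for every $\ell$. Each of the $m+1$
conditions fails with probability at most $\rho$, so $z$ is good with
probability at least $1-\eps$.

Let $z$ be good, and consider the last $T$ updates, where $1\le T\le t$.
Level $\ell$ is run at most $T/\pi_\ell+1$ times during them, and not at
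all unless $T>\rho\pi_\ell$. Since $2^\ell\le2^b\pi_\ell$,
Lemma~\ref{lem:move} bounds the total movement of the target during these
updates by
\[
 16(m+1)2^bT+16\sum_{\ell:\,2^\ell<2^bT/\rho}2^\ell
 \le48\cdot2^b(m+1)T/\eps\le C'T .
\]
Suppose that $S_t\ne I_t$, and let $t-T$ be the last time at which the
two sets agreed. The algorithm made $C'$ changes toward the target at
each later update, so the target moved by more than $C'T$. This is a
contradiction, so $S_t=I_t$ for good $z$. By Lemma~\ref{lem:target} and
nonnegativity, $\E f(S_t)\ge(1-\eps)^2\OPT_t/4\ge(1/4-\eps)\OPT_t$.
\end{proof}

\section{Upper bound result}\label{sec:upper}
The bound $1/4$ of \citet{agg26} already shows that
Theorem~\ref{thm:main} for $p=2$ and Theorem~\ref{thm:del} have optimal
ratios. We reuse his groups of decreasing sizes and his telescoping
argument, but weight the earlier groups geometrically instead of
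uniformly. This improves the exponent. We also show that, with deletions,
the bound holds even if removals from the reported set are free.

\begin{theorem}[Recourse needed above one quarter]\label{thm:upper}
Let $0<\beta\le1$ and $m=\lceil9/\beta^2\rceil$. For every integer
$z\ge2$ there is a nonnegative submodular function on $k<z^m$ elements,
with all sets feasible, and there are two fixed streams with the
following property. Consider any algorithm with ratio $1/4+\beta$ at
every time, even one that knows the function and the stream.
\begin{enumerate}
\item[(a)] On the first stream, which has only insertions, it removes at
least $\beta(z-1)/3$ elements at some update of some execution.
\item[(b)] On the second stream, which also has deletions, it adds at
least $\beta(z-1)/3$ elements at some update of some execution.
\end{enumerate}
In particular, its recourse is at least $\beta(k^{1/m}-1)/3$.
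\end{theorem}
\begin{proof}
Take disjoint groups $G_1,\ldots,G_m$ with $|G_i|=z^{m-i}$, and let
$\theta_i(S)=|S\cap G_i|/|G_i|$. With $\eta=1/\sqrt m$ and
$\rho=1+3/\beta$, define
\[
 f(S)=\sum_{i=1}^m\rho^i\,\theta_i(S)
 \Bigl(1-\sum_{j<i}\eta(1-\eta)^{i-1-j}\theta_j(S)\Bigr).
\]
The inner coefficients sum to less than one, so $f\ge0$. The function is
quadratic with nonpositive cross terms, so it is submodular. The first
stream inserts $G_1,\ldots,G_m$ in this order. The second does the same
and then deletes $G_m,\ldots,G_2$. Let $t_i$ be the time at which exactly
$G_1,\ldots,G_i$ are present; in case (b) we take the last such time.
Then $\OPT_{t_i}\ge f(G_i)=\rho^i$. Put $\theta_i=\theta_i(S_{t_i})$.

Let $C_0$ bound the number of removals per update in case (a), and the
number of additions in case (b). For $j<i$, the times $t_j$ and $t_i$ are
at most $|G_j|/(z-1)$ updates apart. We have $t_j<t_i$ in case (a) and
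$t_i<t_j$ in case (b). In both cases
$\theta_j(S_{t_i})\ge\theta_j-C_0/(z-1)$. Let
$\phi_i=1-\sum_{j<i}\eta(1-\eta)^{i-1-j}\theta_j\in[0,1]$. The terms of
$f$ with index below $i$ sum to at most $\rho^i/(\rho-1)$, so
\[
 f(S_{t_i})\le\rho^i\Bigl(\theta_i\phi_i+\frac{C_0}{z-1}+\frac\beta3\Bigr).
\]
The guarantee at time $t_i$ therefore gives
$\E[\theta_i\phi_i]\ge1/4+2\beta/3-C_0/(z-1)$ for every $i$.

On the other hand, $\phi_{i+1}=\phi_i+\eta(1-\phi_i-\theta_i)$. Squaring
and using $\phi_i(1-\phi_i)\le1/4$ gives
$\phi_{i+1}^2-\phi_i^2\le2\eta(1/4-\theta_i\phi_i)+\eta^2$. The left
sides for $i=1,\ldots,m$ sum to at least $-1$. So on every execution
\[
 \frac1m\sum_{i=1}^m\theta_i\phi_i
 \le\frac14+\frac1{2\eta m}+\frac\eta2
 =\frac14+\frac1{\sqrt m}\le\frac14+\frac\beta3 .
\]
Comparing the two bounds gives $C_0\ge\beta(z-1)/3$.
\end{proof}

\section{Conclusion}
With constant recourse, non-monotone submodular maximization has the same
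limiting ratio $1/4$ under a cardinality constraint, a matroid, and the
intersection of two matroids. For any fixed number of matroids, constant
recourse suffices for the ratios of \citet{lsv10}. We leave three
questions open. We do not know whether the recourse in
Theorem~\ref{thm:main} can be made polynomial in $p/\eps$, whether the
factor $\log k$ in Theorem~\ref{thm:del} can be removed, or what the
optimal ratio is for $p\ge3$.

\appendix
\section{Proof of Lemma~\ref{lem:ls}: joint local search}\label{app:ls}
\begin{proof}
Every move keeps the sets disjoint and feasible. The objective
$\sum_hg^h(B^h)$ starts at zero and is at most $qmQ\zeta$ by
submodularity. Each move raises it by more than $\zeta$, so there are at
most $qQm$ moves.

Consider the final sets, and let $w^h$ be the chain weights of $g^h$ on
$B^h$ in some order. Removing one element is a move, so
\begin{equation}\label{eq:nearpos}
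 w^h(u)\ge g^h(u\mid B^h\setminus\{u\})\ge-\zeta\qquad(u\in B^h).
\end{equation}
Fix $h$. Let $c^h(u)=w^{h'}(u)$ if $u\in B^{h'}$ for some $h'\ne h$, and
let $c^h(u)=0$ otherwise. By \eqref{eq:chain}, removing the elements of
$B'$ from the other sets lowers their total value by at most $c^h(B')$.
No move gains more than $\zeta$, so every $B'$ allowed in a move
satisfies $g^h(B')-g^h(B^h)-c^h(B')\le\zeta$. It follows that $B^h$
satisfies the hypothesis of Lemma~\ref{lem:lsv} for
\[
 G(A)=g^h(A)-c^h(A)-\zeta\,|A\triangle B^h| .
\]
This function is submodular, because its last two terms are modular. The
function $c^h$ vanishes on $B^h$, and \eqref{eq:chain} gives
$g^h(B^h)-g^h(B^h\cap O)\le w^h(B^h\setminus O)$. Lemma~\ref{lem:lsv}
therefore yields
\[
 g^h(O\mid B^h)\le c^h(O)+\zeta|O|
 +\gamma\bigl(w^h(B^h\setminus O)+\zeta|B^h\setminus O|\bigr).
\]
Now sum over $h$. We have $\sum_hc^h(O)=(q-1)\sum_hw^h(B^h\cap O)$. Since
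$0\le q-1\le\gamma$, \eqref{eq:nearpos} gives
\[
 (q-1)\,w^h(B^h\cap O)\le
 \gamma\bigl(w^h(B^h\cap O)+\zeta|B^h\cap O|\bigr).
\]
Using $w^h(B^h)=g^h(B^h)$, we conclude that
\[
 \sum_hg^h(O\mid B^h)
 \le\gamma\sum_hg^h(B^h)+q\zeta|O|+\gamma\zeta\sum_h|B^h|
 \le\gamma\sum_hg^h(B^h)+q(p+1)m\zeta .\qedhere
\]
\end{proof}

\end{document}
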